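\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ground states of quasilinear scalar field equations]
{Sharp existence and symmetry of ground states for quasilinear scalar field equations from nonlinear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J62, 35J20, 35B06, 35Q60}
\keywords{Quasilinear elliptic equation, ground state, mountain pass, radial symmetry}

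\begin{document}

\begin{abstract}
We consider a quasilinear equation from nonlinear optics in $\RN$, $N\ge2$, with a nonlinearity of Berestycki--Lions type. The coefficient of the operator is only assumed to be continuous, bounded between positive constants, and such that the equation is (possibly degenerate) elliptic. We give a necessary and sufficient condition for the existence of a non-trivial solution. Under this condition a ground state exists, its energy is the mountain pass level, and every ground state has one sign and is radial and monotone. This removes the structural hypotheses from the ground state theorem of Pomponio and Watanabe and answers the two questions that they left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq:1}
\begin{cases}
\displaystyle -\operatorname{div}\left\{\phi\left(\frac{u^2+|\n u|^2}{2}\right)\n u\right\}
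+\phi\left(\frac{u^2+|\n u|^2}{2}\right)u=g(u) &\text{in }\RN,\\
u(x)\to0 &\text{as }|x|\to+\infty,
\end{cases}
\end{equation}
where $N\ge2$. Our aim is to decide when \eqref{eq:1} has a non-trivial solution and to describe its ground states.

Let $\Phi(s)=\int_0^s\phi$. The only hypotheses on $\phi$ are:
\begin{enumerate}[label=($\phi$\arabic*),ref=$\phi$\arabic*]
\item\label{phi1} $\phi\in C([0,+\infty))$ and $\phi_0\le\phi\le\phi_1$ for some constants $\phi_0,\phi_1>0$;
\item\label{phi2} $t\mapsto\Phi(t^2/2)$ is convex on $\R$.
\end{enumerate}
They hold, for instance, for $\phi(s)=K+(1+s)^{-\alpha}$ with $0\le\alpha\le\frac12$, $K>0$, and for $\phi(s)=K-(1+s)^{-\alpha}$ with $\alpha>0$, $K>1$. The operator originates in the work of Stuart and Zhou \cite{SZ} on guided modes in a self-focusing dielectric. On bounded domains it was studied in \cite{Stu,JR,ZY}; the non-strict form of \eqref{phi2} is the one used in \cite{JR}.

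Let $G(s)=\int_0^sg$. The conditions on $g$ are modelled on those of \cite{BL,BGK}:
\begin{enumerate}[label=(g\arabic*),ref=g\arabic*]
\item\label{g1} $g$ is continuous and odd;
\item\label{g2} $\displaystyle-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s=-m$, with $m>-\phi(0)$;
\item\label{g3} if $N\ge3$, then $\displaystyle\limsup_{s\to+\infty}g(s)/s^{2^*-1}\le0$, where $2^*=\frac{2N}{N-2}$; if $N=2$, then $\displaystyle\limsup_{s\to+\infty}g(s)e^{-\alpha s^2}\le0$ for all $\alpha>0$;
\item\label{g4} $G(\zeta)>\Phi(\zeta^2/2)$ for some $\zeta>0$.
\end{enumerate}

By a \emph{solution} we mean a function $u\in H^1(\RN)$ with $g(u)\in L^1_{\rm loc}(\RN)$ that satisfies the equation in the sense of distributions. We do not impose the decay at infinity; for ground states it is part of the conclusion. The energy is
\[
I(u)=\irn\Phi\left(\frac{u^2+|\n u|^2}{2}\right)dx-\irn G(u)\,dx\in(-\infty,+\infty],
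\]
and a \emph{ground state} is a non-trivial solution of least energy among all non-trivial solutions.

Problem \eqref{eq:1} was studied by Pomponio and Watanabe \cite{PW} for $N\ge3$ and $m>-\phi_0$. They found a non-trivial solution under \eqref{phi1}, \eqref{g1}--\eqref{g4} and the strict convexity of $\Phi(t^2/2)+\min\{m,0\}t^2/2$. Their ground state theorem \cite[Theorem 1.4]{PW} requires moreover that $\phi\in C^2$, that $s\phi'$ and $s^2\phi''$ be bounded, and that
\begin{equation}\label{eq:old}
\phi+2s\phi'\ge\phi_0,\qquad 3\phi'+2s|\phi''|\le0,\qquad \phi+5s\phi'-2s^2|\phi''|\ge0 .
\end{equation}
In particular $\phi$ has to be non-increasing. They left two questions open: whether \eqref{g4} can be weakened to $G(\zeta)>\phi_0\zeta^2/2$ \cite[Remark 5.5]{PW}, and whether every ground state is radial \cite[Remark 6.5]{PW}. We know of no later progress on these points.

For the Laplacian, the least energy is the mountain pass level \cite{JT}, and all ground states are radial \cite{Ma,BJM}. The symmetry result extends to Lagrangians that are $p$-homogeneous in the gradient, $1<p\le N$ \cite{BJM,JS}. For the Born--Infeld operator, ground states were recently obtained in \cite{BIM}, and their symmetry for power nonlinearities in \cite{MZ}. All these works use a scaling under which the principal part is homogeneous, and \eqref{eq:1} has no such scaling.

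Our first result shows that \eqref{g4} is the exact condition for existence.

\begin{theorem}\label{main1}
Let $N\ge2$ and assume \eqref{phi1}, \eqref{phi2} and \eqref{g1}--\eqref{g3}. Then \eqref{eq:1} has a non-trivial solution if and only if \eqref{g4} holds.
\end{theorem}

The second one gives a ground state with no further hypothesis. Put
\begin{equation}\label{eq:c}
c=\inf_{\gamma\in\Gamma}\sup_{t\in[0,1]}I(\gamma(t)),\qquad
\Gamma=\{\gamma\in C([0,1],H^1(\RN))\ ;\ \gamma(0)=0,\ I(\gamma(1))<0\}.
\end{equation}

\begin{theorem}\label{main2}
Let $N\ge2$ and assume \eqref{phi1}, \eqref{phi2} and \eqref{g1}--\eqref{g4}. Then \eqref{eq:1} has a ground state, and the ground state energy equals $c>0$.
\end{theorem}

We call $u\in C^1(\RN)$ \emph{bell-shaped} if $u(x)=U(|x-x_0|)$, where $U>0$, $U(r)\to0$ as $r\to+\infty$, and for some $r_0\ge0$ the function $U$ is constant on $[0,r_0]$ and $U'<0$ on $(r_0,+\infty)$.

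\begin{theorem}\label{main3}
Under the assumptions of Theorem \ref{main2}, if $u$ is any ground state of \eqref{eq:1}, then $u$ or $-u$ is bell-shaped.
\end{theorem}

Thus the first question of \cite{PW} has a negative answer (see Remark \ref{rem:1}) and the second a positive one. The passage from $m>-\phi_0$ to $m>-\phi(0)$ also matters. In the optical model the right-hand side is linear, and for $g(s)=\lambda s$ the conditions $m>-\phi_0$ and \eqref{g4} are incompatible. The theorems above give at once the following.

\begin{corollary}
Assume \eqref{phi1}, \eqref{phi2}, and let $g(s)=\lambda s$ with $\lambda<\phi(0)$. Then \eqref{eq:1} has a non-trivial solution if and only if $\lambda>\inf_{s>0}\Phi(s)/s$, and in that case it has a bell-shaped ground state. For non-increasing $\phi$ this is the range $\phi(+\infty)<\lambda<\phi(0)$.
\end{corollary}

Let us describe the main ideas. As in \cite{PW}, a solution at the level $c$ is produced by the method of \cite{Je,HIT}. The difficulty is to prove that $I(u)\ge c$ for every non-trivial solution $u$, which may change sign and is not known to be $C^1$. For the Laplacian with $N\ge3$, Jeanjean and Tanaka \cite{JT} use the path $\theta\mapsto u(\cdot/\theta)$. Here nothing forces $I$ to be maximal at $\theta=1$ along this path, and we use two other deformations.

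The first is \emph{sweeping}: we take the maximum of the translates of $u$ along a segment of growing length. These functions are subsolutions and increase with the length, so their energy does not increase. This leads from $u$ to the set $\{I<0\}$ and proves that \eqref{g4} is necessary. The second is \emph{folding}: we keep $u$ on one side of a hyperplane and reflect it. By a conservation law, the energy of the folded function is monotone in the position of the hyperplane. This leads from $0$ to the fold of $u$ at a hyperplane which bisects the energy. The two paths do not meet, but we connect them by folding the whole first path along a continuum of bisecting hyperplanes. Symmetry then follows from the case of equality.

Suprema of translates are a familiar source of subsolutions, see for instance \cite{Ca}, and reflections across bisecting hyperplanes were used for constrained minimizers by Lopes \cite{Lo} and Mari\c{s} \cite{Ma}. Their combination into an optimal mountain pass path appears to be new.

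Section \ref{se2} collects basic properties of $I$. In Sections \ref{se3}--\ref{se5} we assume that $g$ grows at most linearly. We construct a solution at the level $c$ in Section \ref{se3}, show that it is a ground state in Section \ref{se4}, and prove the symmetry in Section \ref{se5}. Section \ref{se6} removes the growth restriction and completes the proofs.

We write $H^1=H^1(\RN)$, with norm $\|\cdot\|$, and $H^1_r$ for its radial subspace; $\|\cdot\|_p$ is the norm of $L^p$. Radial functions are identified with their profiles. We set $x=(x_1,x')\in\R\times\R^{N-1}$ and
\[
\xi_v=(v,\n v),\quad \phi_v=\phi(|\xi_v|^2/2),\quad \beta(\xi)=\phi(|\xi|^2/2)\xi,\quad W(s)=\Phi(s^2/2)-G(s).
\]
The Schwarz symmetrization of $|v|$ is denoted by $v^*$. The letter $C$ stands for positive constants. Conditions \eqref{phi1}, \eqref{phi2} and \eqref{g1}--\eqref{g3} are assumed throughout.

\section{Basic properties of the functional $I$}\label{se2}

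For $s\ge0$ let $\bar g(s)=\max_{[0,s]}g$. This function is non-negative and non-decreasing, and it satisfies \eqref{g3}. When $N=2$, Moser's inequality \cite{Mo} applied to $(|v|-1)^+$ gives
\begin{equation}\label{eq:moser}
\int_{\{|v|>1\}}e^{2\pi v^2/A^2}dx\le C_A\qquad\text{whenever }\|v\|\le A .
\end{equation}
By \eqref{eq:moser}, or by the Sobolev inequality when $N\ge3$, we have for every $A>0$
\begin{equation}\label{eq:tail}
\lim_{M\to+\infty}\ \sup_{\|v\|\le A}\int_{\{|v|>M\}}\bar g(|v|)|v|\,dx=0 .
\end{equation}
Together with \eqref{g2}, this shows that $I:H^1\to(-\infty,+\infty]$ is well defined. We first prove a uniform bound by Stampacchia's method \cite{Sta}.

\begin{lemma}\label{lem:infty}
For every $A>0$ there is $M_A>0$ with the following property. Let $h$ be continuous and odd, with $h\le\bar g$ on $[0,+\infty)$, and let $u$ solve \eqref{eq:1} with $h$ in place of $g$. If $\|u\|\le A$, then $\|u\|_\infty\le M_A$.
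\end{lemma}

\begin{proof}
It suffices to bound $u$ from above. For $k\ge1$ put $w=(u-k)^+$ and $E_k=\{u>k\}$. By mollification, bounded $H^1$ functions with compact support are admissible test functions. We test with $\eta(x/R)\min\{w,j\}$, where $\eta$ is a standard cut-off, and let $R\to\infty$ and then $j\to\infty$. This gives
\begin{equation}\label{eq:level}
\phi_0\|\n w\|_2^2\le\irn\bar g(u)w\,dx .
\end{equation}
We use the following fact. Let $y\ge0$ be non-increasing, let $\nu>1$, and suppose that
\begin{equation}\label{eq:stamp}
(l-k)y(l)\le By(k)^\nu\ \text{ for }k_0\le k<l\le k_0+d,\qquad d\ge2^{\nu/(\nu-1)}By(k_0)^{\nu-1}.
\end{equation}
Then $y(k_0+d)=0$, because $y(k_0+d-2^{-j}d)\le2^{-j/(\nu-1)}y(k_0)$ by induction on $j$.

Let $N\ge3$, $\nu=2^*-1$ and $y(k)=|E_k|^{1/2^*}$. Given $\eps>0$, take $k_0\ge1$ with $\bar g(s)\le\eps s^\nu$ for $s\ge k_0$. For $k\in[k_0,2k_0]$, \eqref{eq:level} and the Sobolev and H\"older inequalities give
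\[
\|w\|_{2^*}^2\le C\eps\big(A^{\nu-1}\|w\|_{2^*}^2+k_0^\nu y(k)^\nu\|w\|_{2^*}\big).
\]
For small $\eps$, depending on $A$, we get $(l-k)y(l)\le\|w\|_{2^*}\le C\eps k_0^\nu y(k)^\nu$. Since $y(k_0)\le CA/k_0$, \eqref{eq:stamp} holds with $d=k_0$ if $\eps$ is small enough. Hence $u\le2k_0$.

Let $N=2$ and $y(k)=|E_k|^{1/2}$. We have $\|\bar g(u)\|_{L^2(E_1)}\le C_A$ by \eqref{eq:moser}, and $\|w\|_2\le C\|\n w\|_1\le Cy(k)\|\n w\|_2$. Thus \eqref{eq:level} gives $(l-k)y(l)\le\|w\|_2\le C_Ay(k)^2$. As $y(1)\le A$, \eqref{eq:stamp} holds with $k_0=1$, $\nu=2$ and $d$ independent of $u$ and $h$.
\end{proof}

\emph{From here to the end of Section \ref{se5} we assume in addition that}
\begin{equation}\label{eq:lin}
|g(s)|\le C|s|\qquad\text{for all }s\in\R .
\end{equation}
Then $I=\Psi-\cG$, where
\[
\Psi(v)=\irn\Phi(|\xi_v|^2/2)\,dx,\qquad \cG(v)=\irn G(v)\,dx .
\]
The functional $\Psi$ is convex and $C^1$ on $H^1$, and $\beta$ is monotone on $\R^{N+1}$. The functional $\cG$ is $C^1$ on $L^2$ and Lipschitz on bounded subsets of $L^2$. Solutions are exactly the critical points of $I$. By \eqref{phi1},
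\begin{equation}\label{eq:lower}
I(v)\ge\frac{\phi_0}{2}\|\n v\|_2^2+\irn W(v)\,dx .
\end{equation}
Although \eqref{phi2} is not strict, we have:
\begin{equation}\label{eq:strict}
\text{for }s\ne0,\quad t\mapsto t\,\phi\left(\frac{s^2+t^2}{2}\right)\text{ is strictly increasing on }\R .
\end{equation}
Indeed, this function is odd, and with $r=\sqrt{s^2+t^2}$ it is the product of $t/r$ and $r\phi(r^2/2)$. For $t\ge0$ the first factor is strictly increasing, and the second is positive and non-decreasing. Hence $p\mapsto\Phi((s^2+|p|^2)/2)$ is strictly convex on $\RN$ for $s\ne0$.

The next lemma is a standard monotonicity argument; compare \cite[Section 2]{PW}.

\begin{lemma}\label{lem:S}
If $v_n\rightharpoonup v$ in $H^1$ and $\limsup_n\Psi'(v_n)[v_n-v]\le0$, then $v_n\to v$ in $H^1$.
\end{lemma}

\begin{proof}
The non-negative functions $D_n=(\beta(\xi_{v_n})-\beta(\xi_v))\cdot(\xi_{v_n}-\xi_v)$ tend to $0$ in $L^1$. Any subsequence has a further subsequence along which $v_n\to v$ and $D_n\to0$ a.e., and $D_n\le D\in L^1$. By \eqref{phi1}, $|\xi_{v_n}|^2\le C(D+|\xi_v|^2)$. For a.e.\ $x$, each cluster point $p$ of $\n v_n(x)$ satisfies
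\[
\big(\beta(v,p)-\beta(v,\n v)\big)\cdot(0,p-\n v)=0\quad\text{at }x .
\]
If $v(x)\ne0$, strict convexity gives $p=\n v(x)$. At a.e.\ point of $\{v=0\}$ we have $\n v(x)=0$, and the identity gives $p=0$. We conclude by dominated convergence.
\end{proof}

The following inequality of P\'olya--Szeg\H{o} type is known in greater generality, see \cite{HK}. We give a short proof, which includes what we need about equality.

\begin{lemma}\label{lem:PS}
For $v\in H^1$ we have $I(v^*)\le I(v)$. If equality holds, then $\|\n v^*\|_2=\|\n v\|_2$.
\end{lemma}

\begin{proof}
We may assume $v\ge0$. Recall that $v^*\in H^1$ and $\cG(v^*)=\cG(v)$. Since $v^*$ is radially non-increasing, there is a Borel function $\tau\ge0$ with $\tau(0)=0$ and $|\n v^*|=\tau(v^*)$ a.e.; one takes $\tau=0$ at the levels where the profile has an interval of constancy. Put $F(s,t)=\Phi((s^2+t^2)/2)$ and $a(s)=\partial_tF(s,\tau(s))$, so that $0\le a\le\phi_1\tau$. By convexity,
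\begin{equation}\label{eq:tangent}
F(v,|\n v|)\ge F(v,\tau(v))+a(v)|\n v|-a(v)\tau(v).
\end{equation}
By equimeasurability, the first and last terms on the right integrate to $\Psi(v^*)$ and $-\irn a(v^*)|\n v^*|\,dx$. The coarea formula and the isoperimetric inequality give
\[
\irn a(v)|\n v|\,dx=\int_0^\infty a(s)\operatorname{Per}(\{v>s\})\,ds\ge\irn a(v^*)|\n v^*|\,dx .
\]
Hence $\Psi(v)\ge\Psi(v^*)$. If equality holds, then \eqref{eq:tangent} is an equality a.e. By \eqref{eq:strict}, $|\n v|=\tau(v)$ a.e.\ on $\{v>0\}$, and so $\|\n v\|_2=\|\tau(v)\|_2=\|\n v^*\|_2$.
\end{proof}

\begin{lemma}\label{lem:scale}
If $\phi_0\|\n v\|_2^2>NI(v)$, then $I(v(\cdot/\theta))<I(v)$ for all $\theta>1$, and $I(v(\cdot/\theta))\to-\infty$ as $\theta\to+\infty$.
\end{lemma}

\begin{proof}
Let $b=\phi_0\|\n v\|_2^2/2$. By \eqref{phi1}, $I(v(\cdot/\theta))\le\theta^N(I(v)-b)+b\theta^{N-2}$ for $\theta\ge1$. The right-hand side equals $I(v)$ at $\theta=1$, and its derivative is at most $\theta^{N-1}(NI(v)-2b)<0$.
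\end{proof}

Finally we prove the conservation law. Convexity replaces the regularity that is usually required for identities of Pohozaev type.

\begin{lemma}\label{lem:noether}
Let $u$ be a solution. For every unit vector $e$ and every $\lambda\in\R$,
\begin{equation}\label{eq:half}
\int_{\{x\cdot e>\lambda\}}\big\{\Phi(|\xi_u|^2/2)-G(u)\big\}\,dx=\int_{\{x\cdot e>\lambda\}}\phi_u\,(\partial_eu)^2\,dx .
\end{equation}
Moreover
\begin{equation}\label{eq:poho}
I(u)=\frac1N\irn\phi_u|\n u|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We may take $e=e_1$. Let $\eta:\R\to\R$ satisfy $\eta'\in C_c^\infty(\R)$. For small $|t|$ define $w_t\in H^1$ by $w_t(x_1+t\eta(x_1),x')=u(x)$. A change of variables shows that $t\mapsto I(w_t)$ is differentiable, with
\[
\frac{d}{dt}I(w_t)\Big|_{t=0}=\irn\eta'(x_1)\big\{\Phi(|\xi_u|^2/2)-G(u)-\phi_u(\partial_1u)^2\big\}\,dx .
\]
On the other hand $\|w_t-u\|_2\le C|t|\,\|\partial_1u\|_2$. Since $\Psi$ is convex and $\cG$ is differentiable on $L^2$,
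\[
I(w_t)-I(u)\ge I'(u)[w_t-u]+o(t)=o(t)
\]
for both signs of $t$. So the derivative vanishes. As $\eta'$ is an arbitrary test function, the integral in $x'$ of the expression in braces is zero for a.e.\ $x_1$, which proves \eqref{eq:half}. Letting $\lambda\to-\infty$ and summing over the coordinate directions, we get \eqref{eq:poho}.
\end{proof}

\section{Variational setting and existence of a mountain pass solution}\label{se3}

In this section we also assume \eqref{g4}. There exist $\delta,\kappa>0$ such that
\begin{equation}\label{eq:mass}
\phi(|\xi|^2/2)|\xi|^2-g(s)s\ge\kappa|\xi|^2\qquad\text{for all }\xi=(s,p)\in\R\times\RN\text{ with }|s|\le\delta .
\end{equation}
To see this, fix $\max\{0,-m\}<\ell<\ell'<\phi(0)$. Take $r>0$ such that $g(s)s\le\ell s^2$ for $|s|\le r$ and $\phi(|\xi|^2/2)\ge\ell'$ for $|\xi|\le r$. Choose $\delta\le r$ with $\ell\delta^2\le\phi_0r^2/2$. Then the left-hand side of \eqref{eq:mass} is at least $(\ell'-\ell)|\xi|^2$ if $|\xi|\le r$, and at least $\phi_0|\xi|^2/2$ otherwise.

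\begin{lemma}\label{lem:geom}
There is $z\in H^1$ with $0\le z\le\zeta$ and $I(z)<0$. Moreover $0<c\le\max_{t\in[0,1]}I(tz)$.
\end{lemma}

\begin{proof}
As in \cite{BL}, let $w(x)=\zeta\min\{1,(R+1-|x|)^+\}$. Since $W(\zeta)<0$, we have $\irn W(w)\,dx<0$ for large $R$. This integral is the limit of $\theta^{-N}I(w(\cdot/\theta))$ as $\theta\to+\infty$, so we can take $z=w(\cdot/\theta)$ with $\theta$ large.

Let $q=2^*$ if $N\ge3$ and $q=4$ if $N=2$. In both cases $\|v\|_q^q\le C\|\n v\|_2^{q-2}\|v\|^2$. From \eqref{eq:mass} with $p=0$ and \eqref{eq:lin} we get $W(s)\ge\frac\kappa2s^2-C|s|^q$. By \eqref{eq:lower}, there are $\rho,\mu>0$ such that $I(v)\ge\mu\|v\|^2$ whenever $\|\n v\|_2\le\rho$. Every path of $\Gamma$ therefore meets $\{\|\n v\|_2=\rho\}$, and $c\ge\mu\rho^2$.
\end{proof}

Schwarz symmetrization is not continuous in $H^1$ \cite{AL}, but it is a contraction in $L^2$. For this reason we enlarge the class of paths. We call a set $\cK\subset H^1$ \emph{admissible} if it is compact and connected in the topology of $L^2$, and contains $0$ and a point where $I<0$. By Lemma \ref{lem:PS}, if $\cK$ is admissible then so is $\cK^*=\{v^*\ ;\ v\in\cK\}$, and $\sup_{\cK^*}I\le\sup_\cK I$.

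\begin{lemma}\label{lem:chain}
Let $\cK\subset H^1$ be compact and connected in $L^2$, and let $\sup_\cK I<b$. Then any two points of $\cK$ are joined by a polygonal line, with vertices in $\cK$, on which $I<b$. Consequently $\sup_\cK I\ge c$ for every admissible $\cK$, and $c$ does not change if only paths in $H^1_r$ are allowed in \eqref{eq:c}.
\end{lemma}

\begin{proof}
For $v,w\in\cK$ and $t\in[0,1]$, the convexity of $\Psi$ and the Lipschitz continuity of $\cG$ give
\[
I((1-t)v+tw)\le\max\{I(v),I(w)\}+C\|v-w\|_2 .
\]
By connectedness, any two points of $\cK$ are joined by a finite chain in $\cK$ with arbitrarily small steps in $L^2$. This proves the first claim, and the second follows. For the last one, apply the first claim to $\gamma([0,1])^*$ with $\gamma\in\Gamma$.
\end{proof}

The proof of the next lemma uses deformations by convex combinations, in the spirit of Szulkin \cite{Sz}.

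\begin{lemma}\label{lem:crit}
If $\cK$ is admissible and $\sup_\cK I\le c$, then $\cK$ contains a solution of energy $c$.
\end{lemma}

\begin{proof}
Suppose not, and put $\Theta(v,w)=\Psi(w)-\cG(v)-\cG'(v)[w-v]$. This function is convex in $w\in H^1$ and continuous in $v\in L^2$. Also $\Theta(v,v)=I(v)$ and $\partial_w\Theta(v,v)=I'(v)$. Hence for each $v\in\cK$ there is $w\in H^1$ with $\Theta(v,w)<c$.

By compactness there are $\sigma>0$ and $w_1,\dots,w_k$ such that the sets $\{v\in\cK\ ;\ \Theta(v,w_j)<c-\sigma\}$, which are open in $\cK$ for the $L^2$ topology, cover $\cK$. Let $\{\chi_j\}$ be a subordinate partition of unity, and let $w(v)=\sum_j\chi_j(v)w_j$. Then $\Theta(v,w(v))\le c-\sigma$. For $v_\eps=(1-\eps)v+\eps w(v)$ we obtain, uniformly in $v\in\cK$,
\[
I(v_\eps)\le(1-\eps)I(v)+\eps\Theta(v,w(v))+o(\eps)\le c-\eps\sigma+o(\eps).
\]
For small $\eps$, the union of $\{v_\eps\ ;\ v\in\cK\}$ and the segment from $0$ to $\eps w(0)$ is thus an admissible set on which $\sup I<c$. This contradicts Lemma \ref{lem:chain}.
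\end{proof}

The following estimate involves $g$ only through \eqref{eq:mass}.

\begin{lemma}\label{lem:apriori}
For every $A>0$ there is $C_A>0$, depending only on $A,N,\phi_1,\delta,\kappa$, such that every $v\in H^1_r$ with $\|\n v\|_2\le A$ and $\|I'(v)\|\le1$ satisfies
\[
\|v\|\le C_A\qquad\text{and}\qquad\int_{\{|x|>R\}}v^2\,dx\le C_A\big(R^{-2}+\|I'(v)\|^2\big)\quad\text{for }R\ge C_A .
\]
\end{lemma}

\begin{proof}
For $1\le r\le r'$ the Cauchy--Schwarz inequality gives $|v(r')-v(r)|\le CA\sqrt{\log(r'/r)}$. Fix $a\in(1,2]$ with $CA\sqrt{\log a}\le\delta/4$.

Suppose that $R\ge1$ and $|v|\le\delta$ on $[R,+\infty)$. Let $\eta$ be the radial function which is $0$ on $[0,R]$, affine on $[R,aR]$ and $1$ beyond, and put $X=\|\eta\xi_v\|_2$. By \eqref{eq:mass},
\[
\kappa X^2-\frac{2\phi_1A}{(a-1)R}X\le I'(v)[\eta^2v]\le C\|I'(v)\|X .
\]
Therefore
\begin{equation}\label{eq:outer}
\int_{\{|x|>aR\}}v^2\,dx\le X^2\le C\big(R^{-2}+\|I'(v)\|^2\big).
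\end{equation}
Now $v(r)\to0$ as $r\to+\infty$. If $|v|>\delta/2$ somewhere in $[2,+\infty)$, let $\rho>2$ be the largest radius with $|v(\rho)|=\delta/2$. Then $|v|\le\delta$ on $[\rho/a,+\infty)$ and $|v|\ge\delta/4$ on $[\rho,a\rho]$. So \eqref{eq:outer} with $R=\rho/a$ gives $\rho^N\le C$. In all cases $|v|\le\delta$ on $[R_0,+\infty)$, with $R_0\ge2$ depending only on the listed quantities. Hence \eqref{eq:outer} holds for all $R\ge R_0$. The Poincar\'e inequality for $(|v|-\delta)^+$ bounds the $L^2$ norm of $v$ on $\{|x|<aR_0\}$.
\end{proof}

\begin{proposition}\label{prop:exist}
There is a radial solution $u$ with $I(u)=c$.
\end{proposition}

\begin{proof}
Following \cite{Je,HIT}, consider the $C^1$ functional $J(\theta,v)=I(v(e^{-\theta}\cdot))$ on $\R\times H^1_r$. By Lemma \ref{lem:chain}, its minimax level over the paths from $(0,0)$ to $\{J<0\}$ is $c$, and there are paths $(0,\gamma_n)$ on which $J\le c+n^{-2}$. The general minimax principle \cite[Theorem 2.8]{Wi} gives points $(\theta_n,v_n)$, at distance $O(1/n)$ from these paths, with $J(\theta_n,v_n)\to c$ and $J'(\theta_n,v_n)\to0$. In particular $\theta_n\to0$. The functions $u_n=v_n(e^{-\theta_n}\cdot)$ then satisfy
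\[
I(u_n)\to c,\qquad I'(u_n)\to0,\qquad NI(u_n)-\irn\phi_{u_n}|\n u_n|^2\,dx\to0 .
\]
Here we used that the gradient of $I$ at a radial function is radial. Thus $\|\n u_n\|_2$ is bounded. By Lemma \ref{lem:apriori} and Rellich's theorem, a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2$. Then
\[
\Psi'(u_n)[u_n-u]=I'(u_n)[u_n-u]+\cG'(u_n)[u_n-u]\to0,
\]
and $u_n\to u$ in $H^1$ by Lemma \ref{lem:S}.
\end{proof}

\section{Deformations of a solution and existence of a ground state}\label{se4}

Condition \eqref{g4} is not assumed at the start of this section. We call $v\in H^1$ a \emph{subsolution} if $I'(v)[\varphi]\le0$ for all non-negative $\varphi\in H^1$. By density, it suffices to take $\varphi\in C_c^\infty(\RN)$.

\begin{lemma}\label{lem:sub}
\begin{enumerate}[label=\rm(\roman*)]
\item The maximum of two subsolutions is a subsolution.
\item A monotone sequence of subsolutions that is bounded in $H^1$ converges in $H^1$ to a subsolution.
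\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $v,w$ be subsolutions, let $0\le\varphi\in C_c^\infty(\RN)$, and put $\eta_\eps=\min\{(v-w)^+/\eps,1\}$ and $S_\eps=\{0<v-w<\eps\}$. We add the inequalities $I'(v)[\eta_\eps\varphi]\le0$ and $I'(w)[(1-\eta_\eps)\varphi]\le0$. As $\eps\to0$, the terms without $\n\eta_\eps$ converge to $I'(\max\{v,w\})[\varphi]$. Since $\beta$ is monotone and $(0,\n(v-w))=\xi_v-\xi_w-(v-w,0)$, the remaining term satisfies
\[
\frac1\eps\int_{S_\eps}\varphi\,\big(\beta(\xi_v)-\beta(\xi_w)\big)\cdot(0,\n(v-w))\,dx
\ge-\int_{S_\eps}\varphi\,|\beta(\xi_v)-\beta(\xi_w)|\,dx\longrightarrow0 .
\]

(ii). The sequence $v_n$ converges to its pointwise limit $v$, strongly in $L^2$ and weakly in $H^1$. If it decreases, then $\Psi'(v_n)[v_n-v]\le\cG'(v_n)[v_n-v]\to0$. If it increases, then for $k\le n$
\[
\Psi'(v_n)[v_n-v]\le\cG'(v_n)[v_n-v_k]+\Psi'(v_n)[v_k-v].
\]
Along any subsequence on which $\Psi'(v_n)$ has a weak limit $\ell\in H^{-1}$, the right-hand side tends to $\cG'(v)[v-v_k]+\ell[v_k-v]$, and this tends to $0$ as $k\to\infty$. In both cases Lemma \ref{lem:S} gives $v_n\to v$ in $H^1$, so $v$ is a subsolution.
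\end{proof}

We now define the sweeping of $u\in H^1$. For a.e.\ $x'$, the function $u(\cdot,x')$ belongs to $H^1(\R)$, so it is continuous and vanishes at infinity. For $T\ge0$ we set
\[
u_T(x)=\max_{0\le\tau\le T}u(x_1-\tau,x').
\]

\begin{proposition}\label{prop:sweep}
Let $u$ be a solution with $u^+\ne0$. Then $T\mapsto u_T$ is continuous from $[0,+\infty)$ to $H^1$, the function $T\mapsto I(u_T)$ is non-increasing, and $\|\n u_T\|_2\to+\infty$ as $T\to+\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1}: continuity. For $S>T\ge0$ we have $0\le u_S-u_T\le\int_T^S|\partial_1u(x_1-\tau,x')|\,d\tau$. Hence $u_T\in L^2$ and
\begin{equation}\label{eq:lip}
\|u_S-u_T\|_2\le(S-T)\|\partial_1u\|_2 .
\end{equation}
Any subsolution $v$ with $u\le v\le u_T$ satisfies
\[
\Psi(v)\le\Psi(u)+\Psi'(v)[v-u]\le\Psi(u)+\cG'(v)[v-u]\le C_T,
\]
so these subsolutions form a bounded set in $H^1$. By Lemma \ref{lem:sub} (i), this applies to the functions $\max_{0\le j\le2^n}u(x_1-j2^{-n}T,x')$, which increase to $u_T$. By Lemma \ref{lem:sub} (ii), $u_T$ belongs to $H^1$ and is a subsolution. The same lemma, applied to $u_{T_n}$ for monotone sequences $T_n\to T$, gives the continuity.

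{\bf Step 2}: monotonicity. Let $S>T$. Since $\Psi$ is convex and $u_S$ is a subsolution,
\[
\Psi(u_S)-\Psi(u_T)\le\Psi'(u_S)[u_S-u_T]\le\cG'(u_S)[u_S-u_T].
\]
As $\cG$ is $C^1$ on $L^2$, \eqref{eq:lip} yields $I(u_S)-I(u_T)\le o(S-T)$ as $S\downarrow T$. A continuous function whose upper right Dini derivative is everywhere non-positive is non-increasing.

{\bf Step 3}: growth of the gradient. The function $x'\mapsto\sup|u(\cdot,x')|$ belongs to $L^2(\R^{N-1})$ by the one-dimensional Sobolev inequality. So $\mu(x')=\sup u(\cdot,x')\ge0$ is a non-zero element of $L^2(\R^{N-1})$, and it cannot be independent of $x_2$. Choose $\psi\in C_c^\infty(\R^{N-1})$ with $\int\mu\,\partial_2\psi\,dx'\ne0$. For $0<\sigma<1$ we have $u_T(\sigma T,x')\to\mu(x')$ as $T\to+\infty$. By dominated convergence,
\[
\frac1T\int_{\{0<x_1<T\}}u_T\,\partial_2\psi\,dx\longrightarrow\int_{\R^{N-1}}\mu\,\partial_2\psi\,dx'\ne0 .
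\]
The left-hand side is at most $T^{-1/2}\|\psi\|_2\|\partial_2u_T\|_2$ in absolute value, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:nec}
If $u$ is a non-trivial solution, then $W(\zeta)<0$ for some $\zeta\in(0,\|u\|_\infty]$.
\end{corollary}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may assume $u^+\ne0$. By \eqref{eq:lower} and Proposition \ref{prop:sweep}, $\irn W(u_T)\,dx\le I(u)-\frac{\phi_0}2\|\n u_T\|_2^2<0$ for large $T$. It remains to note that $W$ is even and $|u_T|\le\|u\|_\infty$.
\end{proof}

From now to the end of Section \ref{se5} we assume \eqref{g4} again. Given a solution $u$ with $u^+\ne0$, fix $T_1>0$ such that $\phi_0\|\n u_{T_1}\|_2^2>NI(u)\ge NI(u_{T_1})$. Let $\gamma_u$ be the path that first follows $u_T$ for $0\le T\le T_1$, and then follows $u_{T_1}(\cdot/\theta)$ for $1\le\theta\le\theta_1$, where $\theta_1>1$ is so large that the final energy is negative. Proposition \ref{prop:sweep} and Lemma \ref{lem:scale} show that $\gamma_u$, parametrized on $[0,1]$, satisfies
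\begin{equation}\label{eq:path}
\gamma\in C([0,1],H^1\setminus\{0\}),\quad\gamma(0)=u,\quad I(\gamma(1))<0,\quad I(\gamma(t))\le I(u)\ \text{ for all }t .
\end{equation}
Moreover $\|\gamma_u(t)\|_\infty\le\|u\|_\infty$.

Next we define the \emph{folds} of $v\in H^1$ in the direction of a unit vector $e$. For $\lambda\in\R$, let $\sigma_\lambda^\pm v$ be the function that is symmetric about the hyperplane $\{x\cdot e=\lambda\}$ and equals $v$ on $\{\pm(x\cdot e-\lambda)>0\}$. The maps $(\lambda,v)\mapsto\sigma^\pm_\lambda v$ are continuous from $\R\times H^1$ to $H^1$, because even reflection is a bounded operator and translations act continuously. As $\lambda\to\pm\infty$ we have $\sigma_\lambda^\pm v\to0$, uniformly for $v$ in compact sets. Also
\begin{equation}\label{eq:split}
I(\sigma^+_\lambda v)+I(\sigma^-_\lambda v)=2I(v),\qquad
\|\n\sigma^+_\lambda v\|_2^2+\|\n\sigma^-_\lambda v\|_2^2=2\|\n v\|_2^2 .
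\end{equation}

\begin{proposition}\label{prop:fold}
Let $u$ be a non-trivial solution, let $\gamma$ satisfy \eqref{eq:path}, and let $e$ be a unit vector. Then there is an admissible set $\cK$ such that every $v\in\cK$ has the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item $I(v)\le I(u)$ and $\|v\|_\infty\le\sup_t\|\gamma(t)\|_\infty$;
\item either $v=0$, or $v$ is a fold of $u$ in the direction $e$, or $I(v)\le I(\gamma(t))$ for some $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:poho}, $I(u)>0$. Let $t_0$ be the first zero of $I\circ\gamma$. Since $\gamma(t_0)\ne0$, there is $t_1\in(0,t_0)$ with
\begin{equation}\label{eq:t1}
\phi_0\|\n\gamma(t_1)\|_2^2>NI(\gamma(t_1)).
\end{equation}
On $[0,t_1]\times\R$ consider the continuous function
\[
D(t,\lambda)=I(\sigma_\lambda^+\gamma(t))-I(\sigma_\lambda^-\gamma(t)).
\]
As $\lambda\to\pm\infty$, it tends to $\mp2I(\gamma(t))$ uniformly in $t$, and $I\circ\gamma>0$ on $[0,t_1]$. So for some $\Lambda$ we have $D(t,-\Lambda)>0>D(t,\Lambda)$ for all $t\in[0,t_1]$. By the Leray--Schauder continuation principle \cite{LS} in dimension one, the zero set of such a function contains a compact connected set $Z$ that meets both $\{t=0\}$ and $\{t=t_1\}$. Let $(0,\lambda_0),(t_1,\lambda_1)\in Z$. By \eqref{eq:split},
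\begin{equation}\label{eq:onZ}
I(\sigma_\lambda^+\gamma(t))=I(\sigma_\lambda^-\gamma(t))=I(\gamma(t))\qquad\text{for }(t,\lambda)\in Z .
\end{equation}

By \eqref{eq:split} again, one of the functions $w=\sigma^\pm_{\lambda_1}\gamma(t_1)$ satisfies $\|\n w\|_2\ge\|\n\gamma(t_1)\|_2$. Replacing $(e,\lambda)$ by $(-e,-\lambda)$ if necessary, we may assume that the sign is $+$. By \eqref{eq:t1} and \eqref{eq:onZ}, Lemma \ref{lem:scale} applies to $w$. Take $\theta_2>1$ with $I(w(\cdot/\theta_2))<0$, and set
\[
\cK=\{0\}\cup\{\sigma^+_\lambda u\ ;\ \lambda\ge\lambda_0\}\cup\{\sigma^+_\lambda\gamma(t)\ ;\ (t,\lambda)\in Z\}\cup\{w(\cdot/\theta)\ ;\ 1\le\theta\le\theta_2\}.
\]
This set is compact and connected in $H^1$, hence admissible. By \eqref{eq:half},
\[
I(\sigma_\lambda^+u)=2\int_{\{x\cdot e>\lambda\}}\phi_u(\partial_eu)^2\,dx
\]
is non-increasing in $\lambda$. So $I\le I(\sigma^+_{\lambda_0}u)=I(u)$ on the second piece of $\cK$. On the third piece the energy is given by \eqref{eq:onZ}, and on the fourth it is at most $I(w)=I(\gamma(t_1))$. Folds and dilations do not increase the $L^\infty$ norm, so (i) and (ii) follow.
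\end{proof}

\begin{corollary}\label{cor:least}
Every non-trivial solution $u$ satisfies $I(u)\ge c$. In particular, the solution of Proposition \ref{prop:exist} is a ground state.
\end{corollary}

\begin{proof}
We may assume $u^+\ne0$. Apply Proposition \ref{prop:fold} with $\gamma=\gamma_u$, and then Lemma \ref{lem:chain}.
\end{proof}

\section{Positivity and symmetry of ground states}\label{se5}

We start with ground states that are already symmetric.

\begin{lemma}\label{lem:radial}
If $U$ is a solution with $U=U^*$ and $I(U)=c$, then $U$ is bell-shaped.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:infty}, $U$ is bounded. Using radial test functions, we find that for a.e.\ $r>0$
\[
Q(r):=-r^{N-1}\phi_UU'(r)=\int_0^r\rho^{N-1}\big(g(U)-\phi_UU\big)\,d\rho .
\]
We define $Q$ everywhere by the right-hand side; then $Q\ge0$. On compact subintervals of $(0,+\infty)$ we have $|U'|\le C|Q|$ and $|Q'|\le C|U|$. If $U$ vanished at some point, then $U$ and $Q$ would vanish from that point on, and Gronwall's lemma would give $U\equiv0$. So $U>0$. By \eqref{eq:strict}, $U'$ is a continuous function of $U$ and $r^{1-N}Q$. Moreover $|U'(r)|\le Cr$. Therefore $U\in C^1(\RN)$ and $Q\in C^1((0,+\infty))$.

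Suppose that $U'(r_1)=0$ for some $r_1>0$, and let $s_1=U(r_1)$. Then $Q$ has a minimum at $r_1$. So $Q'(r_1)=0$, which means $g(s_1)=\phi(s_1^2/2)s_1$. Since also $Q(r_1)=0$, the function $\min\{U,s_1\}$ is a non-trivial solution. By Corollary \ref{cor:least} and \eqref{eq:poho},
\[
c\le I(\min\{U,s_1\})=c-\frac1N\int_{\{|x|<r_1\}}\phi_U|\n U|^2\,dx .
\]
Hence $U$ is constant on $[0,r_1]$. As $U\in L^2$ is non-increasing, it tends to $0$, and the proof is complete.
\end{proof}

We recall the theorem of Brothers and Ziemer \cite[Theorem 1.1]{BZ}. If $0\le v\in H^1$ satisfies $\|\n v\|_2=\|\n v^*\|_2$, and the set $\{\n v^*=0\}\cap\{0<v^*<\operatorname{ess\,sup}v\}$ has measure zero, then $v$ is a translate of $v^*$.

\begin{lemma}\label{lem:bell}
If $\cK$ is admissible and $\sup_\cK I\le c$, then there is $v\in\cK$ such that $I(v)=c$ and $v$ or $-v$ is bell-shaped.
\end{lemma}

\begin{proof}
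By Lemma \ref{lem:crit} applied to $\cK^*$, there is $v\in\cK$ such that $v^*$ is a solution of energy $c$. It is bell-shaped by Lemma \ref{lem:radial}. Since $c=I(v^*)\le I(v)\le c$, Lemma \ref{lem:PS} and the Brothers--Ziemer theorem show that $|v|$ is a translate of $v^*$. In particular $|v|$ is positive and $C^1$. So $v/|v|$ belongs to $H^1_{\rm loc}(\RN)$ and takes only the values $\pm1$, and hence it is constant.
\end{proof}

\begin{proposition}\label{prop:sym}
If $u$ is a solution with $I(u)=c$, then $u$ or $-u$ is bell-shaped.
\end{proposition}

\begin{proof}
{\bf Step 1}: the claim holds if there is a path $\gamma$ satisfying \eqref{eq:path} such that no $\gamma(t)$ with $t>0$ is a solution of energy $c$.

Let $\n I$ denote the gradient of $I$ in $H^1$. Each $t>0$ satisfies $I(\gamma(t))<c$ or $\n I(\gamma(t))\ne0$. So, for $t$ in any compact subset of $(0,1]$, we have $I(\gamma(t)-s\n I(\gamma(t)))<c$ for all sufficiently small $s>0$, uniformly in $t$. We can therefore choose a continuous function $s(t)$, with $s(0)=0$, such that $\tilde\gamma(t)=\gamma(t)-s(t)\n I(\gamma(t))$ satisfies
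\[
I(\tilde\gamma(t))<c\ \text{ for }t>0,\qquad I(\tilde\gamma(1))<0 .
\]
This path avoids $0$, since otherwise its final part would contradict the definition of $c$. Thus $\tilde\gamma$ satisfies \eqref{eq:path}.

Fix a unit vector $e$, and apply Proposition \ref{prop:fold} to $\tilde\gamma$ and then Lemma \ref{lem:bell}. By Proposition \ref{prop:fold} (ii), the function $v$ obtained in this way is a fold of $u$. It is symmetric about the folding hyperplane, so its centre lies on that hyperplane. We have shown that there are an open half-space $H_e$ with boundary orthogonal to $e$, a point $x_e\in\partial H_e$ and a profile $U_e$, bell-shaped up to sign, such that
\[
u(x)=U_e(|x-x_e|)\qquad\text{a.e.\ in }H_e .
\]

Let $e,e'$ be non-parallel. The open set $H_e\cap H_{e'}$ is unbounded, so it contains a ball on which $\n u$ is non-zero and parallel to both $x-x_e$ and $x-x_{e'}$. Since $N\ge2$, this forces $x_e=x_{e'}$. Then $H_e\cap H_{e'}$ is an open cone with vertex $x_e$, and so $U_e=U_{e'}$. It follows that $x_e=x_0$ and $U_e=U$ do not depend on $e$, and $u=U(|\cdot-x_0|)$ a.e.\ in $\Omega=\bigcup_eH_e$. Every point of $\RN$ lies on some $\partial H_e$. So $\RN\setminus\Omega$ is a convex set with empty interior, and it has measure zero.

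{\bf Step 2}: the general case.

We may assume $u^+\ne0$. Consider the path $\gamma_u$, and let $T$ be the largest number in $[0,T_1]$ such that $u_T$ is a solution of energy $c$. It exists by Proposition \ref{prop:sweep}, since $u_0=u$. By Lemma \ref{lem:scale}, the energy is less than $c$ at the points of $\gamma_u$ beyond $u_{T_1}$. So Step 1 applies to $u_T$ and the remaining part of $\gamma_u$. As $u_T\ge u$ and $u^+\ne0$, we conclude that $u_T$ is bell-shaped.

Suppose that $T>0$. Since $u_T>0$, for a.e.\ $x'$ the function $u(\cdot,x')$ attains a positive maximum at some point $y$. Then $u_T(\cdot,x')$ is constant on $[y,y+T]$. This is impossible for a bell-shaped function when $|x'|$ is large. Hence $T=0$, and $u$ is bell-shaped.
\end{proof}

\section{Proofs of the main theorems}\label{se6}

We now drop the assumption \eqref{eq:lin}. For $M>0$ put
\[
\pi_M(s)=\max\{-M,\min\{s,M\}\},\qquad g_M=g\circ\pi_M,
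\]
and let $I_M$ be the functional associated with $g_M$. The function $g_M$ satisfies \eqref{g1}--\eqref{g3} and \eqref{eq:lin}, and $g_M\le\bar g$ on $[0,+\infty)$. If $\|v\|_\infty\le M$, then $I_M(v)=I(v)$, and $v$ solves \eqref{eq:1} if and only if $I_M'(v)=0$. By Lemma \ref{lem:infty}, every solution of \eqref{eq:1} is bounded, so it is a critical point of $I_M$ for all large $M$.

\begin{proof}[Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}]
{\bf Step 1}: necessity of \eqref{g4}. If $u$ is a non-trivial solution, then Corollary \ref{cor:nec}, applied to $g_M$ with $M=\|u\|_\infty$, gives \eqref{g4}.

{\bf Step 2}: existence and symmetry of ground states. Assume \eqref{g4}. Fix $\delta,\kappa$ as in \eqref{eq:mass}, whose proof did not use \eqref{eq:lin}, and let $M\ge\max\{\zeta,\delta\}$. Then $g_M$ satisfies \eqref{g4}, and \eqref{eq:mass} with the same constants. Let $c_M>0$ be the mountain pass level of $I_M$, and let $U_M$ be the radial critical point at this level given by Proposition \ref{prop:exist}.

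The function $z$ of Lemma \ref{lem:geom} can be chosen independently of $M$, so $c_M\le\max_{t\in[0,1]}I(tz)$. By \eqref{eq:poho}, $\|\n U_M\|_2$ is bounded independently of $M$. By Lemma \ref{lem:apriori} so is $\|U_M\|$, and by Lemma \ref{lem:infty} there is $M_0\ge\max\{\zeta,\delta\}$ such that $\|U_M\|_\infty\le M_0$ for all these $M$.

For $M,M'\ge M_0$, the function $U_M$ is thus a non-trivial critical point of $I_{M'}$ with energy $c_M$, and Corollary \ref{cor:least} gives $c_M\ge c_{M'}$. So $c_M$ has a constant value $m_0>0$ for $M\ge M_0$. The function $U_{M_0}$ solves \eqref{eq:1} and has energy $m_0$. Any non-trivial solution $u$ of \eqref{eq:1} is a critical point of $I_M$ for large $M$. Hence $I(u)\ge m_0$ by Corollary \ref{cor:least}, and if equality holds, then $u$ or $-u$ is bell-shaped by Proposition \ref{prop:sym}. This proves Theorems \ref{main1} and \ref{main3} and the existence of a ground state.

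{\bf Step 3}: $m_0=c$. Let $u=\pm U_{M_0}$ be positive. Apply Proposition \ref{prop:fold} to $I_{M_0}$ and $\gamma_u$, and then Lemma \ref{lem:chain}. For each $\eps>0$ we obtain a polygonal line from $0$ to $\{I_{M_0}<0\}$ on which $I_{M_0}<m_0+\eps$. All its points are bounded by $M_0$ in $L^\infty$, so $I=I_{M_0}$ on it. Hence $c\le m_0$.

Conversely, let $\gamma\in\Gamma$. For every $v\in H^1$,
\[
I_M(\pi_M(v))\le I(v)+\int_{\{|v|>M\}}\bar g(|v|)|v|\,dx .
\]
By \eqref{eq:tail}, the last term tends to $0$ as $M\to+\infty$, uniformly on $\gamma([0,1])$. So for large $M$ the set $\{\pi_M(\gamma(t))\ ;\ t\in[0,1]\}$ is admissible for $I_M$, and Lemma \ref{lem:chain} gives $m_0=c_M\le\sup_tI(\gamma(t))+o(1)$. Therefore $m_0\le c$.
\end{proof}

\begin{remark}\label{rem:1}
Let $\phi$ be non-constant, and take $\zeta>0$ with $\Phi(\zeta^2/2)>\phi_0\zeta^2/2$. Let $\chi\in C_c^1((0,+\infty))$ satisfy $0\le\chi\le1$ and $\chi(\zeta)=1$, and put $G(s)=\chi(|s|)\Phi(s^2/2)$. Then \eqref{g1}--\eqref{g3} hold with $m=0$, and $G(\zeta)>\phi_0\zeta^2/2$. However \eqref{g4} fails, so \eqref{eq:1} has only the trivial solution. Hence the weaker condition proposed in \cite[Remark 5.5]{PW} is not sufficient for any non-constant $\phi$.
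\end{remark}

\begin{remark}
The theorems do not extend to the endpoint $m=-\phi(0)$. For $\phi\equiv1$ and $g(s)=s+|s|^{p-1}s$ with $p>1$ subcritical, \eqref{eq:1} becomes $-\Delta u=|u|^{p-1}u$, which has no non-trivial solution in $H^1$ by the Pohozaev identity. The zero mass case calls for a different function space and is not treated here.
\end{remark}

\end{document}
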